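\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\cu}{\square}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the Harnack inequality\\ under coarse-grained ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the local boundedness estimate and the Harnack inequality of Armstrong, Avelin, De Filippis, Kuusi and Mingione for the equation $-\nabla\cdot\a\nabla u=0$ with coarse-grained elliptic coefficients. We obtain the same dependence on the ellipticity ratio, in every dimension $d\ge2$. The idea is to measure level sets by a Hausdorff content instead of by volume. The upper ellipticity bound controls energy by content, the lower one controls content by energy, and one level-set iteration gives a growth lemma. Both theorems follow from this lemma, the second with the help of a reciprocity between two equilibrium potentials.
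\end{abstract}

\section{Introduction}

\subsection{Main results}

Let $d\ge2$ and $\cu_0:=(-\frac12,\frac12)^d$. We consider the equation
\begin{equation}\label{e.pde}
-\nabla\cdot\a\nabla u=0\quad\text{in }\cu_0,
\end{equation}
where $\a(x)$ is symmetric and positive definite almost everywhere, and $\a,\a^{-1}\in L^1(\cu_0)$. Each triadic cube $Q\subseteq\cu_0$, with side length $\ell(Q)$, has two coarse-grained matrices $\a(Q)$ and $\a_*(Q)$. Throughout the paper we fix $s,t\in(0,1)$ with $\sigma:=1-s-t>0$ and assume that, for some $\lambda,\Lambda\in(0,\infty)$,
\begin{equation}\label{e.ell}
|\a(Q)|\le\Lambda\,\ell(Q)^{-2s}
\quad\text{and}\quad
|\a_*^{-1}(Q)|\le\lambda^{-1}\ell(Q)^{-2t}
\quad\text{for every triadic cube }Q.
\end{equation}
We set $\Theta:=\Lambda/\lambda$. The matrices and the energy space $W_\a$ are defined in Section~\ref{s.prelim}.

\begin{theorem}[Local boundedness]\label{t.bound}
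There exists $C(d,s,t)<\infty$ such that every subsolution $u\in W_\a(\cu_0)$ of~\eqref{e.pde} satisfies
\[
\sup_{\frac12\cu_0}u\le C\,\Theta^{\frac d{4\sigma}}\|u_+\|_{L^2(\cu_0)}.
\]
\end{theorem}

\begin{theorem}[Harnack inequality]\label{t.harnack}
There exists $C(d,s,t)<\infty$ such that every nonnegative solution $u\in W_\a(\cu_0)$ of~\eqref{e.pde} satisfies
\[
\sup_{\frac18\cu_0}u\le\exp\bigl(C\Theta^{1/2}\bigr)\inf_{\frac18\cu_0}u.
\]
\end{theorem}

These estimates are due to Armstrong, Avelin, De Filippis, Kuusi and Mingione~\cite[Theorems 1.1 and 1.2]{AADKM}, who built on the notion of ellipticity introduced in~\cite{AK}. They extend the classical results of De Giorgi~\cite{DG}, Moser~\cite{M}, Trudinger~\cite{T} and Bombieri and Giusti~\cite{BG}. In~\cite{AADKM} they are stated in terms of a ratio $\Theta_{s,t}$, defined by sums over scales and suprema over a cone of functions. Lemma~\ref{l.compare} shows that, for each of the cones used there, \eqref{e.ell} holds with $\Theta=C(s,t)\Theta_{s,t}$. Since $W_\a$ also contains the space $H^1_\a$ of that paper, the statements above contain the original ones. We do not track the dependence of $C$ on $s$ and $t$.

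The proof in~\cite{AADKM} derives Sobolev and Caccioppoli inequalities by duality in Besov spaces. It then runs a De Giorgi iteration, Moser iterations in several ranges of exponents, and the Bombieri--Giusti lemma. A different proof for $d\ge3$ was found by Armstrong, Avelin, Kuusi and Turpeinen~\cite{AAKT}, under a hypothesis on moments of the coarse-grained matrices of simplices. They showed that matrices defined through solutions alone suffice. They also reached the optimal range of Bella and Sch\"affner~\cite{BS} and the optimal power of $\Theta$, with $d-1$ in place of $d$; we do not recover these two improvements. Their Caccioppoli inequality uses fractional traces on boundaries of cubes, a piecewise affine extension and harmonic replacement on simplices.

The contribution of this paper is a simpler argument. It needs no Besov or fractional spaces, no trace, extension or Sobolev embedding theorem, no Moser iteration, and neither the John--Nirenberg nor the Bombieri--Giusti lemma. Only basic facts about $W^{1,1}$ and Hilbert spaces are used without proof.

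\subsection{Overview of the proofs}

Both bounds in~\eqref{e.ell} can be expressed through the Hausdorff content of dimension $d-2s$. If a set $A$ is covered by small triadic cubes $Q$, then there is a cutoff function whose energy \emph{on $A$} is at most $C\Lambda\sum\ell(Q)^{d-2s}$. We obtain it by composing an ordinary cutoff with coordinates that nearly minimize the energy in each cube of the cover (Lemma~\ref{l.cutoff}). For a positive supersolution $u$, the energy of $-\log u$ above a given level is therefore bounded by the content of the superlevel set. Conversely, a stopping-time argument bounds the content of a higher superlevel set by this energy (Lemma~\ref{l.content}). It gains a factor $r^{2\sigma}$ when the cubes have size at most $r$, and this is where $s+t<1$ enters.

Alternating the two bounds gives a growth lemma (Proposition~\ref{p.growth}), which yields Theorem~\ref{t.bound} and the lower half of Theorem~\ref{t.harnack}. The upper half needs no further iteration. We bound the mutual energy of the equilibrium potentials of $\{u>k\}$ and $\{u\le1\}$ from both sides, and this turns the lower bound for one potential into an upper bound for the measure of $\{u>k\}$ (Lemma~\ref{l.tail}).

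The individual tools have precedents. Lemma~\ref{l.poincare} is a form of the multiscale Poincar\'e inequality of~\cite{AKM,AK}. Lemma~\ref{l.content} adapts the classical comparison of capacity with Hausdorff content, as in~\cite[Section 5]{HK}, and Lemma~\ref{l.log} is Moser's logarithmic estimate~\cite{M}. Harmonic coordinates are standard in homogenization~\cite{K}. Cutoffs depending on the solution appear in~\cite{BS}, and the use of harmonic replacements of affine functions in test functions for this problem is due to~\cite{AAKT}. In a scale-invariant setting, Eriksson-Bique~\cite{EB} showed by another method that volume doubling, a Poincar\'e inequality and a capacity upper bound imply Harnack inequalities. Level-set iterations and growth lemmas go back to De Giorgi~\cite{DG}, Stampacchia~\cite{S} and Landis~\cite{L}. For equilibrium potentials see~\cite{LSW}, and for a duality argument related to Lemma~\ref{l.tail} see the proof of the Morel--Oswald inequality in~\cite{BC}. To our knowledge, the iteration on the content, with cutoffs fitted to a cover of the level set, is new.

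\section{Coarse-grained ellipticity}\label{s.prelim}

\subsection{Notation}

The \emph{triadic cubes} are $\cu_0$ and the open cubes obtained from it by repeated subdivision into $3^d$ congruent \emph{children}. A \emph{triadic length} is a number $3^{-n}$ with $n\ge0$ an integer. We write $(f)_Q:=\fint_Qf$ and $|\xi|_\a^2:=\xi\cdot\a\xi$. Pointwise inequalities hold almost everywhere, and suprema and infima of functions are essential. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $(d,s,t)$.

\subsection{Weighted Sobolev spaces}

For an open cube $U\subseteq\cu_0$, put $\E(f,g):=\int_U\nabla f\cdot\a\nabla g$ and $\E(f):=\E(f,f)$. Let $W_\a(U)$ be the completion, in the norm $\|f\|_{L^1(U)}+\E(f)^{1/2}$, of the locally Lipschitz functions for which this norm is finite. Let $W_{\a,0}(U)$ be the closure of $C_c^\infty(U)$. Since $\a^{-1}\in L^1$, we have $W_\a\subseteq W^{1,1}$ and $W_{\a,0}\subseteq W^{1,1}_0$. By the Poincar\'e inequality in $W^{1,1}_0$, the energy controls the $L^1$ norm on $W_{\a,0}(U)$, which is thus a Hilbert space with inner product $\E$. The space $H^1_\a(U)$ of~\cite{AADKM} is the completion of the smooth functions in the stronger norm with $L^2$ in place of $L^1$, so $H^1_\a\subseteq W_\a$.

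A function $u\in W_\a(U)$ is a \emph{supersolution} if $\E(u,\phi)\ge0$ for all $0\le\phi\in C_c^\infty(U)$. It is a \emph{subsolution} if $-u$ is a supersolution, and a \emph{solution} if it is both. The routine facts about truncations and test functions used below are proved in Appendix~\ref{app}.

\subsection{Coarse-grained matrices}

We need only the norms of the two matrices, which are defined by
\begin{align*}
|\a(Q)|&:=\sup_{|e|=1}\ \inf_{\phi\in C_c^\infty(Q)}\fint_Q|e+\nabla\phi|_\a^2,\\
|\a_*^{-1}(Q)|&:=\sup_{|e|=1}\ \sup_{v\in C^\infty(\overline Q)}\fint_Q\bigl(2e\cdot\nabla v-|\nabla v|_\a^2\bigr).
\end{align*}
Optimizing over $e$ and over multiples of $v$, we deduce from~\eqref{e.ell} that
\begin{equation}\label{e.meangrad}
|(\nabla v)_Q|^2\le\lambda^{-1}\ell(Q)^{-2t}\fint_Q|\nabla v|_\a^2
\qquad\text{for }v\in C^\infty(\overline Q).
\end{equation}
Taking $Q=\cu_0$ and $v=x_1+\phi$ with $\phi\in C_c^\infty(\cu_0)$ shows that $\Theta\ge1$.

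The rest of this section serves only to compare~\eqref{e.ell} with the hypothesis of~\cite{AADKM}. That paper considers several families of cones $\K(Q)\subseteq H^1_\a(Q)$, such as the solutions, the subsolutions, and the truncations or powers of solutions. Each of them contains the bounded positive solutions in $H^1_\a(Q)$. With
\[
\alpha(Q):=\sup_{|e|=1,\ v\in\K(Q)}\fint_Q\bigl(2e\cdot\a\nabla v-|\nabla v|_\a^2\bigr),
\qquad
\beta(Q):=\sup_{|e|=1,\ v\in\K(Q)}\fint_Q\bigl(2e\cdot\nabla v-|\nabla v|_\a^2\bigr)
\]
and $\mathfrak c_s:=1-3^{-s}$, its ellipticity ratio is $\Theta_{s,t}:=\Lambda_s/\lambda_t$, where
\[
\Lambda_s^{1/2}:=\mathfrak c_s\sum_{n\ge0}3^{-sn}\max_{\ell(Q)=3^{-n}}\alpha(Q)^{1/2},
\qquad
\lambda_t^{-1/2}:=\mathfrak c_t\sum_{n\ge0}3^{-tn}\max_{\ell(Q)=3^{-n}}\beta(Q)^{1/2}.
\]

\begin{lemma}\label{l.compare}
If $\Lambda_s<\infty$ and $\lambda_t>0$, then~\eqref{e.ell} holds with $\Lambda=\mathfrak c_s^{-2}\Lambda_s$ and $\lambda=\mathfrak c_t^2\lambda_t$.
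\end{lemma}

\begin{proof}
Each term of a series is at most the sum, so it suffices to show that $|\a(Q)|\le\alpha(Q)$ and $|\a_*^{-1}(Q)|\le\beta(Q)$. For $v\in C^\infty(\overline Q)$, let $\tilde v$ be the solution that minimizes $\E$ in $v+W_{\a,0}(Q)$. Truncate a smooth minimizing sequence at $\pm\sup_Q|v|$. It is still minimizing, so it converges to $\tilde v$ in energy and, being bounded, in $L^2$. Thus $\tilde v$ is bounded and lies in $H^1_\a(Q)$, and after adding a constant it lies in $\K(Q)$.

Since $(\nabla\tilde v)_Q=(\nabla v)_Q$ and $\E(\tilde v)\le\E(v)$, we get $|\a_*^{-1}(Q)|\le\beta(Q)$. For $v=e\cdot x$, the identity $\E(\tilde v,\tilde v-v)=0$ gives $\fint_Q|\nabla\tilde v|_\a^2=\fint_Q(2e\cdot\a\nabla\tilde v-|\nabla\tilde v|_\a^2)$. Hence $|\a(Q)|\le\alpha(Q)$.
\end{proof}

\section{Coarse-grained functional and elliptic inequalities}

\subsection{The Poincar\'e inequality}

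\begin{lemma}\label{l.poincare}
For every $v\in W_\a(U)$ and every triadic cube $Q\Subset U$,
\[
\fint_Q|v-(v)_Q|\le C\lambda^{-1/2}\ell(Q)^{1-t}\Bigl(\fint_Q|\nabla v|_\a^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
By approximation we may take $v\in C^\infty(\overline Q)$. Write $\ell:=\ell(Q)$ and $N(Q):=(\fint_Q|\nabla v|_\a^2)^{1/2}$. By Jensen's inequality, the mean of $N$ over the descendants of $Q$ of a given generation is at most $N(Q)$. For $n\ge1$, let $f_n$ denote the function obtained by averaging $f$ over each descendant of generation $n$.

If $P$ and $P'=P+\frac\ell3e_i$ are children of $Q$, then
\[
(v)_{P'}-(v)_P=\fint_P\int_0^{\ell/3}\partial_iv(x+\tau e_i)\,d\tau\,dx=\ell\fint_QF\,\partial_iv,
\]
where $F(y):=3^d\ell^{-1}|\{\tau\in(0,\ell/3):y-\tau e_i\in P\}|$. This function is bounded by $3^d$, and on each child it is affine with slope at most $3^d/\ell$. Put $F_0:=0$ and write $F=\sum_{n\ge1}(F_n-F_{n-1})$. The $n$th term is bounded by $C3^{-n}$ and is constant on the cubes of generation $n$. Hence~\eqref{e.meangrad} gives
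\[
|(v)_{P'}-(v)_P|\le C\ell\sum_{n\ge1}3^{-n}\lambda^{-1/2}(3^{-n}\ell)^{-t}N(Q)\le C\lambda^{-1/2}\ell^{1-t}N(Q).
\]
By chaining adjacent children, the same bound holds for $|(v)_P-(v)_Q|$. We apply it in $Q$ and in all of its descendants and obtain, with $v_0:=(v)_Q$,
\[
\fint_Q|v-(v)_Q|\le\sum_{n\ge0}\fint_Q|v_{n+1}-v_n|\le C\lambda^{-1/2}\sum_{n\ge0}(3^{-n}\ell)^{1-t}N(Q).\qedhere
\]
\end{proof}

\subsection{Content and energy}

For a measurable set $A\subseteq\cu_0$ and a triadic length $r$, define
\[
\Hc_r(A):=\inf\sum_m\ell(Q_m)^{d-2s},
\]
where the infimum runs over all finite or countable families of disjoint triadic cubes of side at most $r$ that cover $A$ up to a null set. Let $\gamma:=2s/(d-2s)>0$. Covering by all cubes of side $r$, and using $\sum\ell(Q_m)^d\le(\sum\ell(Q_m)^{d-2s})^{1+\gamma}$, we see that
\begin{equation}\label{e.trivial}
\Hc_r(A)\le r^{-2s}\qquad\text{and}\qquad|A|\le\Hc_r(A)^{1+\gamma}.
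\end{equation}

\begin{lemma}[Energy controls content]\label{l.content}
Let $0\le w\in W_\a(U)$, and let $V\Subset U$ be a union of triadic cubes of side $r$. Then
\[
\Hc_r\bigl(\{w\ge1\}\cap V\bigr)\le C\int_V\bigl(r^{-2s}w+\lambda^{-1}r^{2\sigma}|\nabla w|_\a^2\bigr).
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the measure whose density is the integrand on the right. Call a triadic cube $Q\subseteq V$ of side at most $r$ \emph{heavy} if $\mu(Q)>\eps\,\ell(Q)^{d-2s}$, where $\eps(d,s,t)>0$ is chosen below. Almost every $x\in V$ lies in triadic cubes $Q_n$ of side $3^{-n}r$, $n\ge0$, with $(w)_{Q_n}\to w(x)$. If none of these is heavy, then $(w)_{Q_0}\le\eps$ and, by Lemma~\ref{l.poincare},
\[
|(w)_{Q_{n+1}}-(w)_{Q_n}|\le C\ell(Q_n)^{1-t}\bigl(\eps\,r^{-2\sigma}\ell(Q_n)^{-2s}\bigr)^{1/2}=C\eps^{1/2}3^{-n\sigma}.
\]
Thus $w(x)\le\eps+C\eps^{1/2}$, which is less than $1$ for small $\eps$. So the maximal heavy cubes cover $\{w\ge1\}\cap V$ up to a null set. They are disjoint, and hence satisfy $\sum\ell(Q)^{d-2s}\le\eps^{-1}\mu(V)$.
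\end{proof}

\begin{lemma}[Content controls the energy of a cutoff]\label{l.cutoff}
Let $0<\delta<R\le1$, let $r\le\delta/8$ be a triadic length, and let $A\subseteq\cu_0$ be measurable. Then
\[
\inf_\varphi\int_A|\nabla\varphi|_\a^2\le C\Lambda\delta^{-2}\Hc_r(A),
\]
where $\varphi$ ranges over the Lipschitz functions that have compact support in $R\cu_0$ and equal $1$ on $(R-\delta)\cu_0$.
\end{lemma}

\begin{proof}
Let $(Q_m)$ be a cover as in the definition of $\Hc_r(A)$, and let $G_n:=Q_1\cup\dots\cup Q_n$. We define a map $X:\cu_0\to\R^d$ as follows. Outside $G_n$, put $X(x):=x$. For $m\le n$ and $1\le i\le d$, use~\eqref{e.ell} to choose $\phi\in C_c^\infty(Q_m)$ with
\[
\int_{Q_m}|e_i+\nabla\phi|_\a^2\le2\Lambda\,\ell(Q_m)^{d-2s}.
\]
On $Q_m$, let $X_i$ be the truncation of $x_i+\phi$ to the range of $x_i$ on $\overline Q_m$. Truncation does not increase the energy. The map $X$ is Lipschitz, and $|X_i-x_i|\le r\le\delta/8$.

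Take $\zeta\in C_c^\infty((R-\frac14\delta)\cu_0)$ with $\zeta=1$ on $(R-\frac34\delta)\cu_0$ and $|\nabla\zeta|\le C/\delta$. Then $\varphi:=\zeta\circ X$ is admissible and $|\nabla\varphi|_\a^2\le C\delta^{-2}\sum_i|\nabla X_i|_\a^2$. Therefore
\[
\int_A|\nabla\varphi|_\a^2\le C\delta^{-2}\Bigl(\Lambda\sum_m\ell(Q_m)^{d-2s}+\int_{A\setminus G_n}\operatorname{tr}\a\Bigr).
\]
The last integral tends to zero as $G_n$ exhausts the cover, because $\a\in L^1$.
\end{proof}

\subsection{The logarithmic estimate}

\begin{lemma}\label{l.log}
Let $u\in W_\a(U)$ be a supersolution with $\inf_Uu>0$, and let $v:=-\log u$. For every $k\in\R$ and every Lipschitz function $\varphi$ with compact support in $U$,
\[
\int_{\{v>k\}}\varphi^2|\nabla v|_\a^2\le4\int_{\{v>k\}}|\nabla\varphi|_\a^2.
\]
\end{lemma}

\begin{proof}
Test with $\varphi^2(u^{-1}-e^k)_+$. The second factor is at most $u^{-1}$ and vanishes outside $\{v>k\}$. Thus $\int_{\{v>k\}}\varphi^2|\nabla v|_\a^2\le2\int_{\{v>k\}}|\varphi|\,|\nabla v|_\a|\nabla\varphi|_\a$, and the Cauchy--Schwarz inequality completes the proof.
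\end{proof}

\section{Local boundedness}

\subsection{The growth lemma}

\begin{proposition}\label{p.growth}
There exists $c_0(d,s,t)>0$ with the following property. Let $0<\delta<R\le1$ and $0<h\le\Theta^{1/2}$, and let $u\in W_\a(R\cu_0)$ be a nonnegative supersolution. Then
\[
\bigl|\{u<1\}\cap R\cu_0\bigr|\le c_0\bigl(h\delta\Theta^{-1/2}\bigr)^{d/\sigma}
\quad\Longrightarrow\quad
u\ge e^{-h}\ \text{ in }(R-\delta)\cu_0.
\]
\end{proposition}

The iteration below is indexed by all of $\Z$. The negative indices make the content small, and the positive ones drive it to zero.

\begin{proof}
By adding to $u$ a constant that is later sent to zero, we may assume $\inf u>0$. Let $v:=-\log u$. For $j\in\Z$, put
\[
\eta_j:=\tfrac13\,2^{-|j|},\qquad
\tau_j:=\sum_{i<j}\eta_i\in(0,1),\qquad
U_j:=(R-\tau_j\delta)\cu_0,\qquad
A_j:=\{v>\tau_jh\}\cap U_j.
\]
Every $A_j$ contains $\{v>h\}\cap(R-\delta)\cu_0$, so it suffices to show that $|A_j|\to0$ as $j\to+\infty$.

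Let $\eps\in(0,\frac1{32}]$ be chosen later; the constants $C$ below do not depend on it. Set $\rho:=(\eps h\delta\Theta^{-1/2})^{1/\sigma}$, let $r_j$ be the largest triadic length not exceeding $\rho\,\eta_j^{2/\sigma}$, and let $Y_j:=\Hc_{r_j}(A_j)$. Since $h\le\Theta^{1/2}$ and $\sigma<1$, we have $r_j\le\eps\delta\eta_j^2$. Since also $\eta_{j+1}\le2\eta_j$, both $r_j$ and $r_{j+1}$ are at most $\delta\eta_j/16$.

\smallskip
\emph{Step 1: The recursion.} Let $U_j':=(R-\tau_j\delta-\frac12\eta_j\delta)\cu_0$. Lemmas~\ref{l.log} and~\ref{l.cutoff}, applied to cutoffs between $U_j'$ and $U_j$, give
\[
\int_{A_j\cap U_j'}|\nabla v|_\a^2\le C\Lambda(\eta_j\delta)^{-2}Y_j.
\]
The function $w:=\min\{1,(v-\tau_jh)_+/(\eta_jh)\}$ equals $1$ on $A_{j+1}$. The union $V$ of the triadic cubes of side $r_{j+1}$ that meet $U_{j+1}$ is contained in $U_j'$. Lemma~\ref{l.content} therefore yields
\[
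Y_{j+1}\le Cr_{j+1}^{-2s}|A_j|+\frac{C\Theta\,r_{j+1}^{2\sigma}}{h^2\delta^2\eta_j^4}\,Y_j
\le C\rho^{-2s}b^{|j|}|A_j|+C\eps^2Y_j,
\qquad b:=2^{4s/\sigma}.
\]
We normalize by $y_j:=\rho^{2s-d}Y_j$. The hypothesis gives $\rho^{-d}|A_j|\le c_0\eps^{-d/\sigma}$, and~\eqref{e.trivial} gives $\rho^{-d}|A_j|\le y_j^{1+\gamma}$. Hence, for some $C_1(d,s,t)$,
\begin{equation}\label{e.recursion}
y_{j+1}\le C_1\eps^2y_j+C_1b^{|j|}\min\bigl\{c_0\eps^{-d/\sigma},\,y_j^{1+\gamma}\bigr\}.
\end{equation}

\emph{Step 2: The induction.} Fix $\theta\in(0,1/b)$ with $\theta^\gamma\le1/b$. Then fix $\eps$ and $\kappa>0$ so that $C_1\eps^2\le\theta/2$ and $C_1\kappa^\gamma\le\theta/2$, and let $c_0:=\kappa^{1+\gamma}\eps^{d/\sigma}$. We claim that
\begin{equation}\label{e.claim}
y_j\le\kappa\theta^j\qquad\text{for every }j\in\Z.
\end{equation}
By~\eqref{e.trivial} we have $y_j\le C\rho^{-d}b^{|j|}$. As $b<1/\theta$, the claim holds for all sufficiently negative $j$. Suppose that it holds for some $j$. Then
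\[
b^{|j|}\min\bigl\{\kappa^{1+\gamma},\,y_j^{1+\gamma}\bigr\}\le\kappa^{1+\gamma}\theta^j.
\]
Indeed, for $j\le0$ we use the first entry of the minimum and $b<1/\theta$, and for $j>0$ we use the second entry and $b\theta^\gamma\le1$. Now~\eqref{e.recursion} gives $y_{j+1}\le(C_1\eps^2+C_1\kappa^\gamma)\kappa\theta^j\le\kappa\theta^{j+1}$. This proves~\eqref{e.claim}, and so $|A_j|\le\rho^dy_j^{1+\gamma}\to0$.
\end{proof}

\subsection{Proof of local boundedness}

By Chebyshev's inequality, Theorem~\ref{t.bound} is the case $p=2$, $R=1$, $N=\|u_+\|_{L^2(\cu_0)}$ of the following statement.

\begin{theorem}\label{t.weakLp}
Let $p,N>0$ and $R\in(0,1]$. Let $u\in W_\a(\cu_0)$ be a subsolution such that $|\{u>k\}\cap R\cu_0|\le(N/k)^p$ for all $k>0$. Then
\[
\sup_{\frac R2\cu_0}u\le C(d,s,t,p,R)\,\Theta^{\frac d{2p\sigma}}N.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: Subsolutions that are bounded above.} For $n\ge1$, let $\delta_n:=c_1(\frac34)^{np\sigma/d}$, with $c_1$ chosen so that $\sum_{n\ge1}\delta_n=R/2$. For $n\ge0$, put
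\[
R_n:=\tfrac R2+\delta_1+\dots+\delta_n,
\qquad
M_n:=\bigl(\tfrac43\bigr)^nK\Theta^{\frac d{2p\sigma}}N.
\]
If $K(d,s,t,p,R)$ is large enough, then for every $n\ge1$,
\[
\bigl|\{u>\tfrac12M_n\}\cap R\cu_0\bigr|\le\bigl(\tfrac2K\bigr)^p\bigl(\tfrac34\bigr)^{np}\Theta^{-\frac d{2\sigma}}\le c_0\bigl(\delta_n\Theta^{-1/2}\log2\bigr)^{d/\sigma}.
\]
Suppose that $u\le M_n$ in $R_n\cu_0$. Proposition~\ref{p.growth}, applied there to $2(1-u/M_n)$ with $\delta=\delta_n$ and $h=\log2$, shows that $u\le\frac34M_n=M_{n-1}$ in $R_{n-1}\cu_0$. The supposition holds for large $n$ because $u$ is bounded above. Descending to $n=0$ gives the estimate.

\smallskip
\emph{Step 2: The general case.} For $L>0$ let $g:=(u-L)_+$, and let $\phi$ minimize $\E(g+\phi)$ over the closed convex set $\{\phi\in W_{\a,0}(\cu_0):\phi\ge0\}$. By the first variation, $g+\phi$ is a supersolution. Hence
\[
u_L:=u-(g+\phi)=\min\{u,L\}-\phi
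\]
is a subsolution with $u_L\le\min\{u,L\}$, and Step~1 applies to it with the same $N$. Since $\E(g+\phi)\le\E(g)$, we have $\E(\phi)\le4\E(g)\to0$ as $L\to\infty$. Thus $u_L\to u$ in $L^1$, and the estimate passes to $u$.
\end{proof}

\section{The Harnack inequality}

We work in the triadic cube $D:=\frac13\cu_0$, and $\E$ denotes the energy on $\cu_0$. Lemma~\ref{l.cutoff}, with $A=\cu_0$, $R=1$, $\delta=\frac23$ and $r=\frac1{27}$, provides a compactly supported Lipschitz function $\varphi_0$ with
\begin{equation}\label{e.phi0}
\varphi_0=1\ \text{ on }D\qquad\text{and}\qquad\E(\varphi_0)\le C\Lambda.
\end{equation}
If $0\le w\in W_\a(\cu_0)$ vanishes on at least half of $D$, then $(w)_D\le2\fint_D|w-(w)_D|$. So Lemma~\ref{l.poincare} gives
\begin{equation}\label{e.half}
\int_Dw\le C\lambda^{-1/2}\Bigl(\int_D|\nabla w|_\a^2\Bigr)^{1/2}.
\end{equation}

\subsection{The lower bound}

\begin{lemma}\label{l.lower}
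Let $u\in W_\a(\cu_0)$ be a nonnegative supersolution with $u\ge1$ on at least half of $D$. Then $u\ge\exp(-C\Theta^{1/2})$ in $\frac14\cu_0$.
\end{lemma}

\begin{proof}
As before we may assume $\inf u>0$. Let $v:=-\log u$. By Lemma~\ref{l.log} and~\eqref{e.phi0} we have $\int_D|\nabla v_+|_\a^2\le C\Lambda$, and so $\int_Dv_+\le C\Theta^{1/2}$ by~\eqref{e.half}. Hence $|\{v>K\Theta^{1/2}\}\cap D|\le C/K$ for every $K>0$. For $K(d,s,t)$ large, Proposition~\ref{p.growth} applies to $\exp(K\Theta^{1/2})u$ with $R=\frac13$, $\delta=\frac1{12}$ and $h=\Theta^{1/2}$. It gives $u\ge\exp(-(K+1)\Theta^{1/2})$ in $\frac14\cu_0$.
\end{proof}

\subsection{The reciprocity lemma}

\begin{lemma}\label{l.tail}
Let $u\in W_\a(\cu_0)$ be a nonnegative supersolution with $u\le1$ on at least half of $D$. Then, for every $k>0$,
\[
\bigl|\{u>k\}\cap\tfrac14\cu_0\bigr|\le\exp\bigl(C\Theta^{1/2}\bigr)k^{-1/2}.
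\]
\end{lemma}

\begin{proof}
For a measurable set $S\subseteq D$, let $\psi_S$ be the minimizer of $\E$ over the closed convex set $\{\psi\in W_{\a,0}(\cu_0):\psi\ge1\text{ on }S\}$. By~\eqref{e.phi0}, this set is nonempty and $\E(\psi_S)\le C\Lambda$. By truncation and uniqueness, $0\le\psi_S\le1$, so $\psi_S=1$ on $S$. The first variation gives
\begin{equation}\label{e.var}
\E(\psi_S,f)\ge0\qquad\text{for every }f\in W_{\a,0}(\cu_0)\text{ with }f\ge0\text{ on }S.
\end{equation}
In particular, $\psi_S$ is a supersolution.

We may assume $k\ge2$. Let $A:=\{u>k\}\cap\frac14\cu_0$ and $B:=\{u\le1\}\cap D$. We estimate each of the two potentials on the other set. First, Lemma~\ref{l.lower} applied to $\psi_B$ gives
\[
\psi_B\ge m:=\exp(-C\Theta^{1/2})\quad\text{on }A.
\]
Second, $f:=(\psi_A-u/k)_+\in W_{\a,0}(\cu_0)$ vanishes on $A$, so $\E(\psi_A,f)=0$ by~\eqref{e.var}. Then $\E(f)=\E(\psi_A-u/k,f)=-k^{-1}\E(u,f)\le0$. Thus $f=0$, and
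\[
\psi_A\le1/k\quad\text{on }B.
\]
We now use~\eqref{e.var} twice, with $(S,f)=(A,\psi_B-m\psi_A)$ and with $(S,f)=(B,k^{-1}\psi_B-\psi_A)$. As $\E$ is symmetric, we obtain
\[
m\,\E(\psi_A)\le\E(\psi_A,\psi_B)\le k^{-1}\E(\psi_B)\le C\Lambda k^{-1}.
\]
Finally, $(2\psi_A-1)_+$ equals $1$ on $A$ and $0$ on $B$. By~\eqref{e.half},
\[
|A|\le C\lambda^{-1/2}\E(\psi_A)^{1/2}\le C\Bigl(\frac{\Theta}{mk}\Bigr)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of the Harnack inequality}

\begin{proof}[Proof of Theorem~\ref{t.harnack}]
By adding a constant that is later sent to zero, we may assume $\inf u>0$. We divide $u$ by a median of $u$ on $D$, so that each of $\{u\ge1\}$ and $\{u\le1\}$ occupies at least half of $D$. Lemma~\ref{l.lower} gives
\[
\inf_{\frac18\cu_0}u\ge\exp(-C\Theta^{1/2}).
\]
By Lemma~\ref{l.tail}, Theorem~\ref{t.weakLp} applies with $p=\frac12$, $R=\frac14$ and $N=\exp(C\Theta^{1/2})$. Hence
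\[
\sup_{\frac18\cu_0}u\le C\Theta^{d/\sigma}\exp(C\Theta^{1/2}).
\]
Since $\Theta\ge1$, the factor $C\Theta^{d/\sigma}$ can be absorbed into the exponential. The two displays prove the theorem.
\end{proof}

\appendix
\section{Truncations and test functions}\label{app}

All the functions below lie in $W^{1,1}$, so their gradients are given by the usual chain and product rules. Only their membership in the weighted spaces has to be checked.

\begin{lemma}
Let $g\in W_\a(U)$ and $\psi\in W_{\a,0}(U)$.
\begin{enumerate}
\item[(a)] If $F:\R\to\R$ is Lipschitz and piecewise $C^1$, then $F(g)\in W_\a(U)$.
\item[(b)] If $g$ is bounded and $\varphi$ is Lipschitz with compact support in $U$, then $\varphi g\in W_{\a,0}(U)$.
\item[(c)] If $g\ge0$, then $(\psi-g)_+\in W_{\a,0}(U)$. In particular, $\min\{\psi_+,1\}\in W_{\a,0}(U)$.
\item[(d)] If $g$ is a supersolution and $\psi\ge0$, then $\E(g,\psi)\ge0$.
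\end{enumerate}
\end{lemma}

\begin{proof}
The gradients of the mollifications of a Lipschitz function converge boundedly almost everywhere, and hence in energy, since $\a\in L^1$. So compactly supported Lipschitz functions belong to $W_{\a,0}$, and (d) holds for them.

Next, suppose that $f_n$ belongs to $W_\a$ (or to $W_{\a,0}$), that $f_n\to f$ in $L^1$, and that $\E(f_n)$ is bounded. Since $\a^{-1/2}\in L^2$, every weak limit point of $\a^{1/2}\nabla f_n$ in $L^2$ equals $\a^{1/2}\nabla f$. Thus $\a^{1/2}\nabla f_n$ converges weakly to $\a^{1/2}\nabla f$, and by Mazur's lemma $f$ belongs to the same space as the $f_n$.

Choose locally Lipschitz $g_n\to g$ and $\psi_n\in C_c^\infty(U)$ with $\psi_n\to\psi$, both in norm. Assertions (a)--(d) follow by taking for $f_n$, respectively,
\[
F(g_n),\qquad\varphi\,T(g_n),\qquad(\psi_n-(g_n)_+)_+,\qquad(\psi_n)_+,
\]
where $T$ is the truncation at $\pm\|g\|_{L^\infty}$.
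\end{proof}

\end{document}
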